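\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rank}{rank}

\title{Avoiding a Residue in Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether two parity theorems for graphs remain true when ``odd'' is replaced by ``not divisible by $k$''. For the theorem of Ferber and Krivelevich the answer is yes: for every $k\ge 2$, every graph on $n$ vertices with no isolated vertex has an induced subgraph of order $\Omega\brac{n/(k^3\log k)}$ in which no degree is divisible by~$k$. One may even forbid a different residue at each vertex. For Sutner's theorem on odd domination the answer is no: for every odd $k\ge 3$ we construct a graph in which every set of vertices meets some closed neighborhood in a multiple of $k$ vertices. This settles the existence problem for non-$0$ (mod~$k$) dominating sets, left open by Caro and Jacobson.
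\end{abstract}

\section{Introduction}
Several theorems guarantee that a graph has a set of vertices satisfying a parity condition at many vertices at once. Their proofs rely on linear algebra over $\F_2$, and much less is known for other moduli. For background see, \textit{e.g.}, \cite{CJ, FHK, Scott01}.

Let $G$ be a graph with vertex set $V$, where $|V|=n$. We write $d_S(v)$ for the number of neighbors of $v$ in a set $S\subseteq V$. Given $k\ge 2$ and a function $r:V\to\Z_k$, call $S$ \emph{admissible} if
$$d_S(v)\not\equiv r(v) \pmod k\qquad\text{for all } v\in S.$$
Let
$$f_k(G)=\min_{r:V\to \Z_k}\ \max\set{|S| : S\text{ is admissible}}.$$
Numbers that differ modulo a divisor of $k$ also differ modulo $k$, so
\begin{equation}\label{trivial}
f_k(G)\ge f_p(G)\qquad\text{for every prime } p \text{ dividing } k.
\end{equation}
If $G$ has no edges, then $f_k(G)=0$, and so it is natural to exclude isolated vertices.

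For $k=2$, the choices $r\equiv 1$ and $r\equiv 0$ ask for an induced subgraph with all degrees even and all degrees odd, respectively. Gallai (see~\cite[Problem~5.17]{Lovasz}) showed that there is always an even one of order at least $n/2$. After work of Caro~\cite{Caro} and Scott~\cite{Scott92}, Ferber and Krivelevich~\cite{FK} proved that a graph without isolated vertices has an odd one of order at least $n/10000$. Zeng~\cite{Zeng} improved this to $n/5$, and Guo, Gutin, Hao, Shi, Zhang and Zhou~\cite{GGH} extended his bound to all~$r$. That is,
\begin{equation}\label{eq:two}
f_2(G)\ge n/5
\end{equation}
for every $G$ without isolated vertices.

For $k\ge 3$, Scott~\cite{Scott01} conjectured that a graph without isolated vertices has an induced subgraph of linear order with all degrees congruent to $1$ modulo~$k$. This is known for bipartite graphs~\cite{Hunter, Oh, Scott01} and for the random graph $G_{n,1/2}$~\cite{FHK}. For general graphs and odd $k$ we know of no earlier linear bound, even if the degrees are only required to be nonzero modulo~$k$. Our first result gives such a bound. All logarithms are natural.

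\begin{thm}\label{thm:1}
Let $k\ge 2$ and let $p$ be the least prime factor of~$k$. Every graph $G$ on $n$ vertices with no isolated vertex satisfies
$$f_k(G)\ge \frac{n}{100\,p^3\log p}.$$
In particular, $G$ has an induced subgraph of at least this order in which no degree is divisible by~$k$.
\end{thm}

For $k=3$ the theorem confines all degrees to any two residues of our choice. It does not confine them to a single residue, and Scott's conjecture itself remains open.

Our second result concerns domination. Let $N[v]$ be the closed neighborhood of $v$, which consists of $v$ and its neighbors. A set $S\subseteq V$ is a \emph{non-$0$ (mod~$k$) dominating set} if
$$|N[v]\cap S|\not\equiv 0\pmod k\qquad\text{for all } v\in V.$$
Sutner~\cite{Sutner} proved that every graph has such a set when $k=2$, and hence whenever $k$ is even. Caro and Jacobson~\cite{CJ} studied these sets, and their analogues for other forbidden residues. They showed that every tree has one for every $k$, and left the existence problem for general graphs open. To our knowledge it has remained open for every odd $k\ge 3$. We show that the answer is negative in all of these cases.

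\begin{thm}\label{thm:2}
For every odd $k\ge 3$ there is a graph with no non-$0$ (mod~$k$) dominating set. Thus, for $k\ge2$, such sets exist in all graphs if and only if $k$ is even.
\end{thm}

By \eqref{trivial} and \eqref{eq:two}, it is enough to prove Theorem~\ref{thm:1} when $k=p$ is an odd prime. In Sections~\ref{sec:small} and~\ref{sec:large} we fix such a prime, a graph $G$ without isolated vertices and a function $r:V\to\F_p$. We regard degrees as elements of $\F_p$ and denote by $f$ the largest size of an admissible set. For a square matrix $M$ over $\F_p$ let
$$\rho(M)=\min\set{\rank(M+D) : D\text{ is a diagonal matrix over }\F_p}.$$
Let $A$ be the adjacency matrix of $G$ over $\F_p$ and put $\rho=\rho(A)$. When $\rho$ is small we construct a large admissible set directly. When $\rho$ is large we show that there are too many admissible sets for all of them to be small.

\section{Graphs of Small Rank}\label{sec:small}
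We begin with the more elementary case. Our aim is the inequality
\begin{equation}\label{eq:small}
f\ge \frac n4-\frac{(p-1)\rho}{2}.
\end{equation}
In particular, $f\ge n/8$ if $\rho\le n/(4p)$.

We use the following observation twice. Let $a_1,\dots,a_m\in\F_p$ be not all zero, and let $J$ be a uniformly random subset of $\{1,\dots,m\}$. Then for every $b\in\F_p$,
\begin{equation}\label{eq:half}
\Pr\Big(\sum_{j\in J}a_j\neq b\Big)\ge \frac12 .
\end{equation}
To see this, pick $i$ with $a_i\ne 0$ and expose $J\setminus\{i\}$. The two remaining outcomes give different sums.

By an \emph{atom} we mean either a single vertex $v$ with $r(v)\neq 0$, or a pair of adjacent vertices $u,v$ with $r(u)=r(v)=0$. Every atom is admissible. Take a maximal family $\mathcal A$ of disjoint atoms with no edges between different atoms, and let $X$ be its union. Let $X'$ be the set of vertices outside $X$ that have a neighbor in $X$, and let $I=V\setminus (X\cup X')$. By maximality, $I$ contains no atom. Hence $r$ vanishes on $I$, and $I$ is an independent set. Inequality~\eqref{eq:small} follows by adding the bounds in Claims~\ref{clm:X} and~\ref{clm:I}.

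\begin{clm}\label{clm:X}
$f\ge (n-|I|)/2-(p-1)\rho$.
\end{clm}

\begin{proof}
Choose a diagonal matrix $D$ such that $A+D$ has rank~$\rho$. Let $S$ be the union of a uniformly random subfamily of~$\mathcal A$. Then $S$ is admissible. Put
$$U=\set{v\in X' : d_S(v)\neq r(v)+D_{vv}}.$$
Each $v\in X'$ has one or two neighbors in some atom of $\mathcal A$, and both $1$ and $2$ are nonzero in~$\F_p$. Therefore $\Pr(v\in U)\ge 1/2$ by~\eqref{eq:half}. Each vertex of $X$ lies in $S$ with probability $1/2$, so we can fix an outcome with $|S|+|U|\ge (n-|I|)/2$.

A theorem of Olson~\cite{Olson} states that every sequence of more than $(p-1)\rho$ vectors in $\F_p^{\rho}$ has a non-empty subsequence with sum zero. Let $T$ be a maximal subset of $U$ such that the columns of $A+D$ indexed by $T$ sum to zero. All columns of $A+D$ lie in a space of dimension $\rho$, and so $|U\setminus T|\le (p-1)\rho$.

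The choice of $T$ means that $d_T(v)=0$ for $v\notin T$ and $d_T(v)=-D_{vv}$ for $v\in T$. Thus
$$d_{S\cup T}(v)=\begin{cases} d_S(v)&\text{if } v\in S,\\ d_S(v)-D_{vv}&\text{if } v\in T.\end{cases}$$
In both cases this differs from $r(v)$. So $S\cup T$ is admissible, and it has the required size.
\end{proof}

The next proof adapts the private neighbor argument used for odd subgraphs in~\cite{FK, Scott92}.

\begin{clm}\label{clm:I}
$f\ge |I|/2$.
\end{clm}

\begin{proof}
Every vertex of $I$ has a neighbor in $V\setminus I$, because $I$ is independent and $G$ has no isolated vertex. Let $C\subseteq V\setminus I$ be a minimal set containing a neighbor of each vertex of~$I$. By minimality, for every $c\in C$ there is a vertex $w_c\in I$ whose only neighbor in $C$ is~$c$. Let $W=\set{w_c:c\in C}$, so that $|W|=|C|$.

Choose $C_0\subseteq C$ uniformly at random and define
\begin{align*}
I_0&=\set{v\in I\setminus W : d_{C_0}(v)\neq 0},\\
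W_0&=\set{w_c : c\in C_0\text{ and } d_{C_0\cup I_0}(c)=r(c)}.
\end{align*}
We check that $S=C_0\cup I_0\cup W_0$ is admissible. A vertex $v\in I_0$ has $d_S(v)=d_{C_0}(v)\neq 0=r(v)$. A vertex $v\in W_0$ has $d_S(v)=1\neq 0=r(v)$. A vertex $c\in C_0$ has no neighbor in $W$ other than $w_c$. Hence $d_S(c)=r(c)+1$ if $w_c\in W_0$, and $d_S(c)=d_{C_0\cup I_0}(c)\neq r(c)$ otherwise. Finally, by~\eqref{eq:half},
$$E(|S|)\ge E(|C_0|)+E(|I_0|)\ge \frac{|C|}{2}+\frac{|I|-|C|}{2}=\frac{|I|}{2}.$$
\end{proof}

\section{Graphs of Large Rank}\label{sec:large}
Let $K$ be the number of admissible sets, the empty set included. We will prove that
\begin{equation}\label{eq:count}
K^{p-1}\ge \brac{1+\frac1p}^{\rho/2}.
\end{equation}

Let us first deduce Theorem~\ref{thm:1}. By~\eqref{eq:small} we may assume that $\rho>n/(4p)$. Since $\log(1+1/p)\ge 1/(p+1)$, inequality~\eqref{eq:count} gives
$$\log K\ge \frac{\rho}{2(p^2-1)}>\frac{n}{8p^3}.$$
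In particular $f\ge 1$. On the other hand, $K\le\sum_{i\le f}\binom ni\le (en/f)^f$. So $\alpha=f/n$ satisfies
$$\alpha\log(e/\alpha)>\frac1{8p^3}.$$
Let $\alpha_0=1/(100p^3\log p)$. As $p\ge 3$, we have
$$\log(e/\alpha_0)\le 1+\log 100+4\log p<10\log p,$$
and hence $\alpha_0\log(e/\alpha_0)<1/(10p^3)$. The function $x\log(e/x)$ increases on $(0,1]$, so $\alpha>\alpha_0$, as required.

We now turn to~\eqref{eq:count}. Consider multilinear polynomials over $\F_p$ in variables $y_v$, where $v$ ranges over a finite set. Call such a polynomial a \emph{product} if it has the form
$$c\prod_v(\alpha_vy_v+\beta_v),\qquad c,\alpha_v,\beta_v\in\F_p.$$
Let $\tau(g)$ be the least number of products whose sum is~$g$. In other words, $\tau(g)$ is the tensor rank of~$g$. Write $Y$ for the diagonal matrix with entries $y_v$. For a square matrix $M$ let
$$P_M=\per(M+Y)\qquad\text{and}\qquad Q_M=\det(M+Y),$$
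where $\per$ denotes the permanent. Note that $\rho(-A)=\rho$. Claims~\ref{clm:1}, \ref{clm:2} and~\ref{clm:3} below give, in this order, the three inequalities
$$K^{p-1}\ge\tau(P_A)^{p-1}\ge\tau(Q_{-A})\ge\brac{1+\frac1p}^{\rho/2},$$
and these prove~\eqref{eq:count}.

For the first one we use Ryser's formula~\cite{Ryser} with a constant added to each factor. This freedom also underlies the permanent lemma of Alon and Tarsi~\cite{AT}. Bj\"orklund, Husfeldt and Lyckberg~\cite{BHL} used random shifts to make most terms of the formula vanish modulo~$p$. Our constants are chosen so that only admissible sets contribute.

\begin{clm}\label{clm:1}
$\tau(P_A)\le K$.
\end{clm}

\begin{proof}
Consider the polynomial
$$R(x)=\prod_{v\in V}\Big(\sum_{u\in V}A_{vu}x_u+y_vx_v-y_v-r(v)\Big)$$
in the variables $x_v$, with coefficients in $\F_p[y]$. It has degree at most $n$ in $x$, and its coefficient of $\prod_{v}x_v$ is $\per(A+Y)$. Every other monomial of $R$ misses some variable $x_v$, and so contributes zero to the sum $\sum_{S\subseteq V}(-1)^{n-|S|}R(\mathbf 1_S)$. Here $\mathbf 1_S$ is the indicator vector of~$S$. This sum therefore equals $P_A$. Writing out its terms, we get
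$$P_A=\sum_{S\subseteq V}\ \prod_{v\in S}\big(d_S(v)-r(v)\big)\prod_{v\notin S}\big(y_v+r(v)-d_S(v)\big).$$
Each summand is a product, and it is zero unless $S$ is admissible.
\end{proof}

Next we pass from permanents to determinants. The identity~\eqref{eq:inverse} below is the multilinear part of MacMahon's master theorem~\cite{MacMahon}. Relations between permanents and products of $p-1$ determinants in characteristic $p$ are also known, see, \textit{e.g.}, \cite{Glynn, Kogan}. We include the short proof of what we need.

\begin{clm}\label{clm:2}
$\tau(Q_{-A})\le\tau(P_A)^{p-1}$.
\end{clm}

\begin{proof}
We work in the commutative algebra
$$\mathcal Z=\F_p[z_v:v\in V]/(z_v^2:v\in V),$$
which has the basis $z_W=\prod_{v\in W}z_v$, $W\subseteq V$. Let $g\mapsto\widehat g$ be the linear bijection from multilinear polynomials to $\mathcal Z$ that sends $\prod_{v\notin W}y_v$ to~$z_W$. It takes the product $c\prod_v(\alpha_vy_v+\beta_v)$ to $c\prod_v(\alpha_v+\beta_vz_v)$. Elements of the latter form are closed under multiplication, since
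$$(\alpha+\beta z_v)(\alpha'+\beta'z_v)=\alpha\alpha'+(\alpha\beta'+\alpha'\beta)z_v.$$
Write $P=P_A$ and $Q=Q_{-A}$. It is now enough to prove that $\widehat Q=\widehat P^{\,p-1}$.

Let $A[W]$ be the principal submatrix of $A$ indexed by~$W$. The empty matrix has permanent and determinant~$1$. Expanding in the variables $y_v$ gives
$$\widehat P=\sum_{W\subseteq V}\per(A[W])\,z_W\qquad\text{and}\qquad \widehat Q=\sum_{W\subseteq V}\det(-A[W])\,z_W.$$
If $c(\sigma)$ denotes the number of cycles of a permutation $\sigma$, then
$$\det(-A[U])=\sum_{\sigma\in \mathrm{Sym}(U)}(-1)^{c(\sigma)}\prod_{v\in U}A_{v\sigma(v)}.$$
Choosing a set $U\subseteq W$ and permutations of $U$ and $W\setminus U$ is the same as choosing a permutation of $W$ and a subset of its cycles. Hence the coefficient of $z_W$ in $\widehat Q\widehat P$ is
$$\sum_{U\subseteq W}\det(-A[U])\per(A[W\setminus U])=\sum_{\sigma\in\mathrm{Sym}(W)}(1-1)^{c(\sigma)}\prod_{v\in W}A_{v\sigma(v)},$$
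which is zero for $W\neq\emptyset$. Thus
\begin{equation}\label{eq:inverse}
\widehat Q\,\widehat P=1.
\end{equation}
Taking $p$th powers is additive in $\mathcal Z$, and $z_W^p=0$ for $W\ne\emptyset$. So $\widehat P^{\,p}=1$. Multiplying~\eqref{eq:inverse} by $\widehat P^{\,p-1}$ yields $\widehat Q=\widehat P^{\,p-1}$.
\end{proof}

The advantage of the determinant is that we can eliminate variables by taking Schur complements. This allows us to use the substitution method of algebraic complexity theory (see, \textit{e.g.},~\cite{BCS}). Over a finite field, a single substitution removes a fixed proportion of the products.

\begin{clm}\label{clm:3}
If $M$ is a symmetric matrix over $\F_p$, then $\tau(Q_M)\ge (1+1/p)^{\rho(M)/2}$.
\end{clm}

\begin{proof}
We use induction on the order of~$M$. The polynomial $Q_M$ contains the monomial $\prod_v y_v$, so $\tau(Q_M)\ge 1$. This settles the case when $M$ is empty or diagonal, since then $\rho(M)=0$. Otherwise, fix $u\neq w$ with $M_{uw}\neq 0$. It suffices to find a symmetric matrix $M'$ of smaller order such that
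\begin{equation}\label{eq:step}
\tau(Q_{M'})\le\frac{p}{p+1}\,\tau(Q_M)\qquad\text{and}\qquad\rho(M)\le\rho(M')+2.
\end{equation}

Write $Q_M$ as a sum of $t=\tau(Q_M)$ nonzero products. In each of them the factor $\alpha_uy_u+\beta_u$ is either a constant or a multiple of $y_u-a$ for some $a\in\F_p$. One of these $p+1$ possibilities occurs in at least $t/(p+1)$ products.

Suppose first that the factor is constant in at least $t/(p+1)$ products. Let $M'$ be obtained from $M$ by deleting the row and the column of~$u$. The coefficient of $y_u$ in $Q_M$ is $Q_{M'}$. Taking this coefficient removes the products with a constant factor at $u$, and turns each of the others into a product in the remaining variables. Adding one row and one column to a matrix raises its rank by at most~$2$. So~\eqref{eq:step} holds.

Now suppose that $y_u-a$ divides at least $t/(p+1)$ products. We substitute $y_u=a$, which removes these products. If $M_{uu}+a\neq 0$, let $T=\{u\}$. If $M_{uu}+a=0$, let $T=\{u,w\}$ and substitute $y_w=0$ as well. After the substitution, with the indices in $T$ listed first, the matrix $M+Y$ becomes
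$$\begin{pmatrix} B & C\\ C^{\top} & M_0+Y'\end{pmatrix},$$
where $B$, $C$ and $M_0$ have entries in $\F_p$, and $Y'$ is the diagonal matrix of the remaining variables. The symmetric matrix $B$ is invertible, since its determinant is $M_{uu}+a$ in the first case and $-M_{uw}^2$ in the second. Let
$$M'=M_0-C^{\top}B^{-1}C.$$
Then $M'$ is symmetric, and the determinant of the displayed block matrix is $\det(B)\,Q_{M'}$. This gives the first inequality in~\eqref{eq:step}. Moreover, for every diagonal matrix $D'$,
$$\rank\begin{pmatrix} B & C\\ C^{\top} & M_0+D'\end{pmatrix}=|T|+\rank(M'+D').$$
The matrix on the left differs from $M$ only on the diagonal, and the second inequality in~\eqref{eq:step} follows.
\end{proof}

This completes the proof of~\eqref{eq:count}, and with it the proof of Theorem~\ref{thm:1}.

\begin{rem}
Claims~\ref{clm:1} and~\ref{clm:2} do not use the symmetry of $A$, but Theorem~\ref{thm:1} has no analogue for out-degrees in digraphs. In a transitive tournament, every set of at least two vertices induces a subtournament with a vertex of out-degree~$1$.
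\end{rem}

\section{Dominating Sets}\label{sec:dom}
In this section we prove Theorem~\ref{thm:2}. Fix an odd integer $k\ge 3$, not necessarily prime. We first find a small graph whose closed neighborhoods satisfy a suitable linear relation. Then we use it to define a graph on combinatorial lines.

Let $F$ be the graph on $14$ vertices with the following three components. Two of them are triangles. The third is obtained from $K_4^-$, the graph with four vertices and five edges, by attaching a new leaf to each vertex. Define integer weights $\zeta$ on $V(F)$ as follows. The vertices of the two triangle components have weight $1$, and the vertices of $K_4^-$ have weight~$2$. The leaf attached to a vertex of degree $d$ in $K_4^-$ has weight $2-2d$. Then the neighbors of any vertex of $F$ have total weight~$2$. The total weight of all vertices is
$$6\cdot 1+4\cdot 2+(4\cdot 2-2\cdot 10)=2$$
as well. Let $H$ be the complement of~$F$. The closed neighborhood $N_H[b]$ is the complement of the set of neighbors of $b$ in $F$, so it has total weight~$0$.

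Since $k$ is odd, there are positive integers $m(a)$, $a\in V(H)$, such that $2m(a)\equiv\zeta(a)\pmod k$. Put $\ell=\sum_a m(a)$. Let $B(a,b)=1$ if $a\in N_H[b]$, and $B(a,b)=0$ otherwise. Then $B$ is symmetric, $B(a,a)=1$, and
\begin{equation}\label{eq:relation}
\ell\equiv 1 \pmod k,\qquad \sum_{a\in V(H)}m(a)B(a,b)\equiv 0\pmod k\quad\text{for all } b\in V(H).
\end{equation}
Write $[\ell]=\{1,\dots,\ell\}$, and fix a map $\lambda:[\ell]\to V(H)$ that takes each value $a$ exactly $m(a)$ times.

A \emph{line} in $[\ell]^t$ is a word $L$ of length $t$ over $[\ell]\cup\{*\}$ with at least one star. Its \emph{points} are $L_1,\dots,L_\ell$, where $L_i$ is obtained by replacing every star by~$i$. Two different points of a line differ exactly at its stars, so they determine the line. Hence two distinct lines have at most one point in common. The Hales--Jewett theorem~\cite{HJ} states that for all positive integers $\ell$ and $c$ there is a $t$ such that every coloring of $[\ell]^t$ with $c$ colors has a line whose points all receive the same color. We fix such a $t$ for $c=k^{14}$.

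The vertices of our graph $G$ are the lines in $[\ell]^t$. Distinct lines $L$ and $L'$ are adjacent if there are $i,j\in[\ell]$ with $L_i=L'_j$ and $B(\lambda(i),\lambda(j))=1$.

\begin{clm}\label{clm:dom}
For every $S\subseteq V(G)$ there is a line $L$ such that $|N[L]\cap S|\equiv 0\pmod k$.
\end{clm}

\begin{proof}
All congruences below are modulo~$k$. For any lines $L$ and $L'$,
\begin{equation}\label{eq:gram}
\sum_{(i,j):\,L_i=L'_j}B(\lambda(i),\lambda(j))\equiv
\begin{cases}1&\text{if } L'\in N[L],\\ 0&\text{otherwise.}\end{cases}
\end{equation}
If $L\ne L'$, the sum has at most one term, and \eqref{eq:gram} is the definition of adjacency. If $L=L'$, the sum equals $\ell$, and $\ell\equiv 1$ by~\eqref{eq:relation}.

We color each point $q\in[\ell]^t$ by the function $\chi_q:V(H)\to\Z_k$ given by
$$\chi_q(a)=\sum_{L'\in S}\ \sum_{j:\,L'_j=q}B(a,\lambda(j)).$$
This uses at most $k^{14}$ colors. By~\eqref{eq:relation}, every color $\chi$ that occurs satisfies $\sum_a m(a)\chi(a)\equiv 0$. Let $L$ be a line whose points all have the same color~$\chi$. Summing~\eqref{eq:gram} over $L'\in S$, we obtain
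$$|N[L]\cap S|\equiv\sum_{i=1}^{\ell}\chi_{L_i}(\lambda(i))=\sum_{a\in V(H)}m(a)\chi(a)\equiv 0.$$
\end{proof}

Thus $G$ has no non-$0$ (mod~$k$) dominating set. For even $k$ every graph has one by Sutner's theorem~\cite{Sutner}, and Theorem~\ref{thm:2} follows.

\begin{rem}
The same proof applies when $S$ is replaced by an arbitrary assignment of integer weights to the vertices of $G$. Some closed neighborhood always has total weight divisible by~$k$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AT} N.~Alon and M.~Tarsi, A nowhere-zero point in linear mappings, \textit{Combinatorica} \textbf{9} (1989), 393--395.

\bibitem{BHL} A.~Bj\"orklund, T.~Husfeldt and I.~Lyckberg, Computing the permanent modulo a prime power, \textit{Inform. Process. Lett.} \textbf{125} (2017), 20--25.

\bibitem{BCS} P.~B\"urgisser, M.~Clausen and M.~A.~Shokrollahi, \textit{Algebraic Complexity Theory}, Springer, 1997.

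\bibitem{Caro} Y.~Caro, On induced subgraphs with odd degrees, \textit{Discrete Math.} \textbf{132} (1994), 23--28.

\bibitem{CJ} Y.~Caro and M.~S.~Jacobson, On non-$z$(mod~$k$) dominating sets, \textit{Discuss. Math. Graph Theory} \textbf{23} (2003), 189--199.

\bibitem{FHK} A.~Ferber, L.~Hardiman and M.~Krivelevich, On subgraphs with degrees of prescribed residues in the random graph, \textit{Random Structures Algorithms} \textbf{63} (2023), 192--214.

\bibitem{FK} A.~Ferber and M.~Krivelevich, Every graph contains a linearly sized induced subgraph with all degrees odd, \textit{Adv. Math.} \textbf{406} (2022), 108534.

\bibitem{Glynn} D.~G.~Glynn, The modular counterparts of Cayley's hyperdeterminants, \textit{Bull. Austral. Math. Soc.} \textbf{57} (1998), 479--492.

\bibitem{GGH} Q.~Guo, G.~Gutin, Y.~Hao, Y.~Shi, Y.~Zhang and Y.~Zhou, Bounds on odd and odd-even induced subgraphs, arXiv:2608.02339 (2026).

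\bibitem{HJ} A.~W.~Hales and R.~I.~Jewett, Regularity and positional games, \textit{Trans. Amer. Math. Soc.} \textbf{106} (1963), 222--229.

\bibitem{Hunter} Z.~Hunter, A result on large induced subgraphs with prescribed residues in bipartite graphs, \textit{Electron. J. Combin.} \textbf{30} (2023), P1.16.

\bibitem{Kogan} G.~Kogan, Computing permanents over fields of characteristic 3: where and why it becomes difficult, in \textit{Proc. 37th IEEE Symposium on Foundations of Computer Science} (1996), 108--114.

\bibitem{Lovasz} L.~Lov\'asz, \textit{Combinatorial Problems and Exercises}, 2nd ed., North-Holland, 1993.

\bibitem{MacMahon} P.~A.~MacMahon, \textit{Combinatory Analysis}, Vol.~1, Cambridge University Press, 1915.

\bibitem{Oh} K.~Oh, Large induced subgraphs with all degrees congruent to $1$ modulo $k$, arXiv:2612.21746 (2026).

\bibitem{Olson} J.~E.~Olson, A combinatorial problem on finite abelian groups, I, \textit{J. Number Theory} \textbf{1} (1969), 8--10.

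\bibitem{Ryser} H.~J.~Ryser, \textit{Combinatorial Mathematics}, Carus Mathematical Monographs 14, Mathematical Association of America, 1963.

\bibitem{Scott92} A.~D.~Scott, Large induced subgraphs with all degrees odd, \textit{Combin. Probab. Comput.} \textbf{1} (1992), 335--349.

\bibitem{Scott01} A.~D.~Scott, On induced subgraphs with all degrees odd, \textit{Graphs Combin.} \textbf{17} (2001), 539--553.

\bibitem{Sutner} K.~Sutner, Linear cellular automata and the Garden-of-Eden, \textit{Math. Intelligencer} \textbf{11} (1989), no.~2, 49--53.

\bibitem{Zeng} Q.~Zeng, Large odd induced subgraphs via odd cuts, arXiv:2607.23266 (2026).

\end{thebibliography}

\end{document}
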